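\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sk}{\mathfrak{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{The Betti numbers of symmetric semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rational cohomology of a symmetric semi-algebraic set of bounded degree, as a representation of the symmetric group, in polynomial time. This settles the algorithmic conjecture of \cite{BR20}: for fixed $d$, all Betti numbers and all Specht multiplicities of a subset of $\R^k$ defined by symmetric polynomials of degree at most $d$ can be computed in time polynomial in $k$ and the size of the description. The same holds when the $k$ variables are vectors of a fixed dimension.
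\end{abstract}

\maketitle

We fix integers $n\geq 1$ and $d\geq 2$, and call a polynomial on $(\R^n)^k$ \emph{symmetric} if it is unchanged when $\Sk_k$ permutes the $k$ vectors. Cohomology has coefficients in $\Q$, and implied constants depend only on $n$ and $d$.

The numbers below were studied by Basu and Riener \cite{BR20}.

\begin{definition}
A set $S\subset(\R^n)^k$ is \emph{$d$-symmetric} if it is defined by a Boolean formula in sign conditions on symmetric polynomials of degree at most $d$. For a partition $\lambda$ of $k$, we write $m_{i,\lambda}(S)$ for the multiplicity of the Specht module $\mathbb{S}^\lambda$ in $H^i(S)$.
\end{definition}

The Betti numbers $b_i(S)=\sum_\lambda m_{i,\lambda}(S)\dim\mathbb{S}^\lambda$ can be exponential in $k$. For formulas with weak inequalities and no negations, \cite{BR20} shows that the $m_{i,\lambda}(S)$ are polynomially bounded and that only polynomially many are nonzero. That paper conjectures, for $n=1$, that all of them, and all $b_i(S)$, can be computed with complexity polynomial in $k$ and the number of polynomials. As far as we know, polynomial algorithms have been available only for parts of this information: the Euler characteristic \cite{BR17}, the trivial representation \cite{BR18}, and a fixed number of the lowest cohomology groups \cite{BR22}. Theorem~\ref{main} proves the conjecture, for every $n$ and every formula.

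We start from an idea of Kamio \cite{Kam24}, who bounded the size of a rigid spherical design by comparing the factorial number of its relabellings with Milnor's exponential bound. In Lemma~\ref{hook} we make this comparison for a Specht module in place of an orbit. It reduces the problem to polynomially many characters of Young subgroups. Lemmas~\ref{dual}--\ref{power} then provide a complex of polynomial size for each character.

\begin{lemma}\label{milnor}
If a subset of $\R^N$ is the common zero set of polynomials of degree at most $d$, then the sum of its Betti numbers is at most $d(2d-1)^{N-1}$.
\end{lemma}
\begin{proof}
See \cite[Theorem 2]{Mil64}.
\end{proof}

Let $\varphi\colon\R^n\to\R^M$ list the monomials $x^\alpha$ with $1\leq|\alpha|\leq d$. For $T\subset\R^M$, put
\[
\Phi_k(x_1,\ldots,x_k)=\sum_{i=1}^k\varphi(x_i),\qquad X_k(T)=\Phi_k^{-1}(T).
\]
There is a linear form $\nu$ on $\R^M$ with $\nu(\Phi_k(x))=\sum_i|x_i|^2$, so $\Phi_k$ is proper.

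All our spaces are semi-algebraic, so their sheaf cohomology agrees with singular cohomology. We use proper base change in the following form, which does not need local compactness \cite{SS16}. If $\pi$ is a closed map of metrizable spaces with compact fibres, then $R\pi_*$ commutes with base change. Its stalks are therefore the cohomology of the fibres. For a closed set $A$, we write $\Q_A$ for the constant sheaf on $A$ extended by zero.

\begin{lemma}\label{hook}
Let $a=3(2d-1)^n$, and let $T\subset\R^M$ be semi-algebraic. If $\mathbb{S}^\lambda$ occurs in $H^*(X_k(T))$, then the diagram of $\lambda$ contains no $a\times a$ square.
\end{lemma}
\begin{proof}
Let $\ell=a^2$, and let $\square$ be the square partition of $\ell$. Its hook lengths have mean $a$, so their product is at most $a^\ell$. The hook length formula gives
\[
\dim\mathbb{S}^\square\geq\frac{\ell!}{a^\ell}\geq\left(\frac{a}{e}\right)^\ell>(2d-1)^{n\ell}\geq d(2d-1)^{n\ell-1}.
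\]
By Lemma~\ref{milnor}, $\mathbb{S}^\square$ is too large to occur in $H^*(\Phi_\ell^{-1}(y))$, for any $y\in\R^M$. Hence its central idempotent $\epsilon\in\Q[\Sk_\ell]$ kills the cohomology of every fibre of $\Phi_\ell$.

If $k<\ell$, there is nothing to prove. Otherwise, put
\[
Y=\{(y,x')\in\R^M\times(\R^n)^{k-\ell}\mid y+\Phi_{k-\ell}(x')\in T\}
\]
and consider
\[
\pi\colon X_k(T)\to Y,\qquad x\mapsto(\Phi_\ell(x_1,\ldots,x_\ell),x_{\ell+1},\ldots,x_k).
\]
This map is proper, its fibres are fibres of $\Phi_\ell$, and $\Sk_\ell$ acts along them. So $\epsilon$ kills the stalks of every $R^j\pi_*\Q$, and hence the second page of the Leray spectral sequence. Being idempotent, it also kills $H^*(X_k(T))$. If $\lambda\supset\square$, the branching rule shows that $\epsilon$ does not kill $\mathbb{S}^\lambda$. Thus such a $\lambda$ cannot occur.
\end{proof}

Let $B$ be the closed unit ball of $\R^n$, and put $D=[-1,1]^M$ and $L=M+1$. For $\xi\in D$, let $f_\xi=\ip{\xi}{\varphi}$. Then $|f_\xi|<L$ on $B$. We define
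\[
g_k\colon B^k\times D\to D\times\R,\qquad g_k(x,\xi)=\Bigl(\xi,\sum_{i=1}^kf_\xi(x_i)\Bigr),
\]
and $K_k=Rg_{k*}\Q$. Since $g_k$ is invariant under $\Sk_k$, this group acts on $K_k$. We also write $\rho(y,\xi,t)=(\xi,t)$.

\begin{lemma}\label{dual}
Let $T\subset\R^M$ be semi-algebraic, with $X_k(T)\subset B^k$. Put
\[
W=\{(y,\xi,t)\in T\times D\times[-kL,kL]\mid t\geq\ip{\xi}{y}\},
\]
and let $W'$ be the part of $W$ where $\xi\in\partial D$. Then there are isomorphisms of $\Sk_k$-modules
\[
H^i(X_k(T))\cong H^{i+M}(W,W';\rho^*K_k).
\]
\end{lemma}
\begin{proof}
Put
\[
E=\{(x,y,\xi)\in B^k\times T\times D\mid\ip{\xi}{\Phi_k(x)-y}\geq0\},
\]
and let $E'$ be the part where $\xi\in\partial D$. The map $E\to W$ sending $(x,y,\xi)$ to $(y,\xi,\ip{\xi}{\Phi_k(x)})$ is the pullback of $g_k$ along $\rho$. By proper base change, the right-hand side is $H^{i+M}(E,E')$.

Now consider the proper projection $E\to B^k\times T$. Its fibre over $(x,y)$ is $D_w=\{\xi\in D\mid\ip{\xi}{w}\geq0\}$, where $w=\Phi_k(x)-y$. If $w\neq0$, both $D_w$ and $D_w\cap\partial D$ are contractible, so their relative cohomology vanishes. The derived direct image of $\Q_{E\setminus E'}$ is therefore supported on the closed set $\Gamma=\{w=0\}$, which is a copy of $X_k(T)$. Hence
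\[
H^{i+M}(E,E')\cong H^{i+M}(\Gamma\times D,\Gamma\times\partial D)\cong H^i(\Gamma).
\]
Every map used here commutes with $\Sk_k$.
\end{proof}

For $A\subset D\times\R$, we write $A(\xi)=\{t\mid(\xi,t)\in A\}$. The data in the next lemma depend only on $n$ and $d$.

\begin{lemma}\label{model}
There are a complex $(V,\partial)$ of $\Q$-vector spaces with a homogeneous basis $v_1,\ldots,v_r$, and compact sets $A_1,\ldots,A_r\subset D\times[-L,L]$, with the following properties. Write $\partial v_j=\sum_lc_{lj}v_l$.
\begin{enumerate}
\item Each $A_j$ is defined by a formula with integer coefficients, and each $A_j(\xi)$ is convex, possibly empty.
\item If $c_{lj}\neq0$, then $A_l\subset A_j$.
\item In the derived category, $K_1$ is isomorphic to $C=\bigoplus_j\Q_{A_j}v_j$, whose differential is made of the restriction maps $\Q_{A_j}\to\Q_{A_l}$ multiplied by $c_{lj}$.
\end{enumerate}
\end{lemma}
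\begin{proof}
We use the semi-algebraic theorems of Sard, Hardt and Tietze, and the existence of triangulations \cite[Chapters 2 and 9]{BCR98}. We apply them over the real algebraic numbers, so every set that we construct can be defined with integer coefficients.

Let $\Sigma\subset D\times\R$ consist of the pairs $(\xi,t)$ such that $t$ is a critical value of $f_\xi$ on the interior of $B$ or on the sphere $\partial B$. It is compact and semi-algebraic, and each $\Sigma(\xi)$ is finite by Sard's theorem. By Ehresmann's theorem for manifolds with boundary, $g_1$ is locally trivial over the complement of $\Sigma$. By Hardt's theorem, $\Sigma$ splits into finitely many semi-algebraic \emph{pieces} over each of which $g_1$ is trivial.

We claim that $D\times[-L,L]$ has a semi-algebraic triangulation such that
\begin{quote}
every open simplex lies in one piece or misses $\Sigma$, and $A(\xi)$ is convex for every closed simplex $A$ and every $\xi$.
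\end{quote}

We first cover $\Sigma$ by graphs. Take a cylindrical decomposition adapted to $\Sigma$, and triangulate $D$ compatibly with its cells. Over an open simplex $\tau$, the set $\Sigma$ is a finite union of graphs of continuous functions. The limit values of one of these functions at a point $\xi\in\partial\tau$ form a connected set, because $\tau$ is convex in the coordinates of the triangulation. They also lie in the finite set $\Sigma(\xi)$. So the function extends continuously to $\overline{\tau}$. By Tietze's theorem, it extends further to a continuous semi-algebraic function $D\to[-L,L]$. Adding the constants $\pm L$ and sorting the values at each point, we obtain continuous semi-algebraic functions
\[
-L=\gamma_0\leq\gamma_1\leq\cdots\leq\gamma_p=L
\]
on $D$ whose graphs cover $\Sigma$.

Now identify $D$ with a simplicial complex by a new triangulation. Choose it so that each set $\{\gamma_i=\gamma_{i+1}\}$, and each set of $\xi$ for which $(\xi,\gamma_i(\xi))$ lies in a given piece, is a union of open simplices. After one barycentric subdivision, the closed sets $\{\gamma_i=\gamma_{i+1}\}$ are full subcomplexes. Let $\hat\gamma_i$ agree with $\gamma_i$ at the vertices and be affine on each simplex. Then $\hat\gamma_i\leq\hat\gamma_{i+1}$, with equality exactly where $\gamma_i=\gamma_{i+1}$. Hence
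\[
\bigl(\xi,(1-\theta)\hat\gamma_i(\xi)+\theta\hat\gamma_{i+1}(\xi)\bigr)\mapsto
\bigl(\xi,(1-\theta)\gamma_i(\xi)+\theta\gamma_{i+1}(\xi)\bigr),\qquad0\leq\theta\leq1,
\]
defines a semi-algebraic homeomorphism of $D\times[-L,L]$ that preserves each vertical line. Triangulate its source by straight simplices, so that the graph of each $\hat\gamma_i$ over each closed simplex of $D$ is a subcomplex. The image of this triangulation proves the claim.

The complex $K_1$ is supported on $D\times[-L,L]$, and its cohomology sheaves are constant of finite rank on each open simplex. By \cite[Theorem 8.1.11]{KS90}, it is isomorphic to a bounded complex of sheaves with this property. Such sheaves are the finite-dimensional representations of the face poset. This category has finite global dimension, and its indecomposable injectives are the sheaves $\Q_A$ of the closed simplices $A$. A morphism $\Q_A\to\Q_{A'}$ is a multiple of the restriction if $A'\subset A$, and is zero otherwise. We take for $C$ a bounded injective resolution, and for $V$ the complex given by its scalar matrices.
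\end{proof}

For $J=(j_1,\ldots,j_k)$, let $v_J=v_{j_1}\otimes\cdots\otimes v_{j_k}$. The \emph{content} of $v_J$ is the vector $m=m(J)$ in which $m_j$ counts the occurrences of $j$. Define $A_m\subset D\times\R$ by
\begin{equation}\label{sum}
A_m(\xi)=A_{j_1}(\xi)+\cdots+A_{j_k}(\xi)=\sum_{j\colon m_j>0}m_j\,A_j(\xi).
\end{equation}
These are Minkowski sums, and the second equality holds by convexity. The group $\Sk_k$ acts on the complex $V^{\otimes k}$ with the Koszul sign rule.

\begin{lemma}\label{power}
The complex $K_k$ is isomorphic to
\[
C_k=\bigoplus_J\Q_{A_{m(J)}}v_J,
\]
compatibly with $\Sk_k$. The differential and the action on $C_k$ are given by the matrices of $V^{\otimes k}$ and by restriction maps.
\end{lemma}
\begin{proof}
Let $p_i,\sigma\colon D\times\R^k\to D\times\R$ send $(\xi,t_1,\ldots,t_k)$ to $(\xi,t_i)$ and to $(\xi,\sum_it_i)$, respectively. Then $g_k=\sigma\circ\tilde g$, where $\tilde g(x,\xi)=(\xi,f_\xi(x_1),\ldots,f_\xi(x_k))$. The product map
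\[
p_1^*K_1\otimes\cdots\otimes p_k^*K_1\to R\tilde g_*\Q
\]
commutes with $\Sk_k$. On stalks it is the K\"unneth isomorphism for a product of fibres of $g_1$, so it is an isomorphism. Tensor products over $\Q$ are exact. Thus a chain of quasi-isomorphisms between $K_1$ and $C$ gives a chain of equivariant quasi-isomorphisms between the left-hand side and
\[
p_1^*C\otimes\cdots\otimes p_k^*C=\bigoplus_J\Q_{F_J}v_J,\qquad F_J=\bigcap_ip_i^{-1}(A_{j_i}).
\]
The map $\sigma$ sends the compact set $F_J$ onto $A_{m(J)}$ with convex fibres. Hence $\sigma_*\Q_{F_J}=\Q_{A_{m(J)}}$, and the higher direct images vanish. So $R\sigma_*$ can be applied term by term, and it gives $C_k$.
\end{proof}

\begin{lemma}\label{triangulate}
Fix $N$. Given a closed box in $\R^N$ and $s$ polynomials of bounded degree, one can compute a simplicial complex that semi-algebraically triangulates the box, with each polynomial of constant sign on each open simplex, together with these signs. The number of arithmetic operations and comparisons is polynomial in $s$. For integer data, the running time is polynomial in the bit length.
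\end{lemma}
\begin{proof}
This follows from cylindrical algebraic decomposition; see \cite{SS83} and \cite[Theorem 5.43 and Chapter 11]{BPR06}.
\end{proof}

\begin{theorem}\label{main}
For fixed $n$ and $d$, there is an algorithm that takes $k$ and a formula defining a $d$-symmetric set $S\subset(\R^n)^k$, and returns all nonzero $m_{i,\lambda}(S)$ and all Betti numbers $b_i(S)$. If the formula involves $s$ polynomials, the algorithm uses
\[
(s+k)^{O(1)}
\]
arithmetic operations, comparisons, and evaluations of the formula on sign vectors. For integer coefficients, its running time is polynomial in $k$ and the bit length of the input.

In particular, the conjecture of \cite{BR20} is true. Moreover, for a fixed sphere and a fixed strength, all Betti numbers of the space of spherical designs with $k$ labelled points, repetitions allowed, can be computed in time polynomial in $k$.
\end{theorem}

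\begin{proof}
The finite data of Lemma~\ref{model} are built into the algorithm. The exponent in the running time depends on them, and we do not estimate it.

We first bring $S$ into the form $X_k(T)$. A symmetric polynomial of degree at most $d$ is a linear combination of the boundedly many sums
\[
\sum_{i_1,\ldots,i_q\text{ distinct}}x_{i_1}^{\alpha_1}\cdots x_{i_q}^{\alpha_q},\qquad|\alpha_j|\geq1,\quad\sum_j|\alpha_j|\leq d.
\]
By inclusion and exclusion, each sum is a polynomial in the coordinates $y_\alpha$ of $\Phi_k$ that does not depend on $k$. So we can write each input polynomial as $F\circ\Phi_k$, where $F$ has weighted degree at most $d$ when $y_\alpha$ has weight $|\alpha|$. The map $u\mapsto u/(1-|u|^2)$ is an equivariant homeomorphism from the open unit ball of $\R^{nk}$ onto $\R^{nk}$. Let $T$ be the set of $y\in[-k,k]^M$ with $\nu(y)<1$ that satisfy the input formula after each $F$ is replaced by the polynomial
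\[
(1-\nu(y))^d\,F\Bigl(\bigl(y_\alpha/(1-\nu(y))^{|\alpha|}\bigr)_\alpha\Bigr).
\]
Then $S$ is equivariantly homeomorphic to $X_k(T)$, and $X_k(T)\subset B^k$.

Next, we reduce to one-dimensional characters. By Lemma~\ref{hook}, it suffices to consider partitions with Frobenius coordinates $\lambda=(a_1,\ldots,a_q\mid b_1,\ldots,b_q)$, where $q<a$. There are at most $(k+1)^{2a}$ of them. Giambelli's formula and the formula for hooks \cite[I.3, Example 9]{Mac95} state that
\[
s_\lambda=\det\bigl(s_{(a_i\mid b_j)}\bigr)_{i,j\leq q},\qquad
s_{(a_i\mid b_j)}=\sum_{l=0}^{b_j}(-1)^l\,h_{a_i+1+l}\,e_{b_j-l}.
\]
Thus the Schur function $s_\lambda$ is an explicit signed sum of at most $q!\,(k+1)^q$ products $h_{\mu_1}\cdots h_{\mu_q}e_{\eta_1}\cdots e_{\eta_q}$ of degree $k$. Such a product corresponds to the representation induced from the character $\chi$ of
\[
G=\prod_j\Sk_{\mu_j}\times\prod_j\Sk_{\eta_j}\subset\Sk_k
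\]
that is trivial on the first $q$ factors and is the sign on the others. By Frobenius reciprocity, $m_{i,\lambda}(S)$ is the same signed sum of the dimensions of the $\chi$-isotypic parts $H^i(S)_\chi$. It remains to compute one such dimension.

Passing to the $\chi$-isotypic part takes a direct summand, so it commutes with cohomology. Lemmas~\ref{dual} and~\ref{power} give
\begin{equation}\label{chi}
H^i(S)_\chi\cong H^{i+M}\bigl(W,W';\rho^*(C_k)_\chi\bigr).
\end{equation}
Identifying isotypic parts with twisted coinvariants, we have
\[
(V^{\otimes k})_\chi=\bigotimes_j\Sym^{\mu_j}V\otimes\bigotimes_j\textstyle\bigwedge^{\eta_j}V,
\]
where the powers are taken in the graded sense. This complex has a basis of at most $(k+1)^{2ar}$ monomials $w$ in $v_1,\ldots,v_r$. Its differential is given by the Leibniz rule, and has rational entries of bit length $O(1+\log k)$. Permutations preserve contents, so each $w$ has a content $m(w)$, and
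\[
(C_k)_\chi=\bigoplus_w\Q_{A_{m(w)}}w .
\]

We now describe the sets $A_m$. By \eqref{sum}, the condition $(\xi,t)\in A_m$ says that $t=\sum_{m_j>0}m_jt_j$ for some $t_j$ with $(\xi,t_j)\in A_j$. For each of the boundedly many supports of $m$, this is a fixed first-order formula in $(m,\xi,t)$. We eliminate its quantifiers once and for all. Then the at most $(k+1)^r$ sets $A_m$ are each defined by boundedly many integer polynomials of bounded degree, with coefficients of size $k^{O(1)}$. Lemma~\ref{triangulate} therefore gives, within the stated complexity, a triangulation of
\[
[-k,k]^M\times D\times[-kL,kL]\subset\R^{2M+1}
\]
in which $W$, $W'$ and all $W_m=W\cap\rho^{-1}(A_m)$ are unions of open simplices.

For a union $U$ of open simplices, let $N(U)$ be the full subcomplex of the barycentric subdivision on the barycentres lying in $U$. Shrinking the other barycentric coordinates to zero retracts $U$ onto $N(U)$ by a deformation. We also have $N(U_1\cap U_2)=N(U_1)\cap N(U_2)$. Consequently, restriction from $(W,W')$ to $(N(W),N(W'))$ preserves the cohomology of each term $\Q_{W_m}$ of $\rho^*(C_k)_\chi$. It therefore preserves the right-hand side of \eqref{chi}.

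On $N(W)$, these terms are constant sheaves on subcomplexes, and the differentials are multiples of restriction maps. So \eqref{chi} is the cohomology of the total complex of
\[
\bigoplus_wC^*\bigl(N(W_{m(w)}),\,N(W_{m(w)}\cap W')\bigr)\,w,
\]
where $C^*$ denotes simplicial cochains. This is an explicit complex of $\Q$-vector spaces of dimension $(s+k)^{O(1)}$, with entries of bit length $O(1+\log k)$. Gaussian elimination computes its cohomology in polynomial time. We obtain every $m_{i,\lambda}(S)$, and the hook length formula then gives every $b_i(S)$.

The case $n=1$ is the conjecture over $\R$. It extends to any real closed field as follows. For a fixed formula with varying coefficients, apply Hardt's theorem to $S\cap\{x_1\leq\cdots\leq x_k\}$ and its walls. This splits the space of coefficients into finitely many semi-algebraic sets, defined over $\Q$, over which $S$ is equivariantly trivial. The correctness of the algorithm is thus a first-order statement, and the Tarski--Seidenberg principle applies.

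Finally, the designs of a given strength on $S^{n-1}$ are defined by $\sum_i(|x_i|^2-1)^2=0$ and by equations that set the coordinates of $\Phi_k$, up to that strength, equal to $k$ times the rational moments of the sphere. They form a $d$-symmetric set for a fixed $d$, which proves the last statement.
\end{proof}

\subsection*{Acknowledgement}
We owe the comparison in Lemma~\ref{hook} to \cite{Kam24}. The passage from exponential growth to a forbidden rectangle is familiar from polynomial identities \cite{AR82} and tensor categories \cite{Del02}. For formulas with weak inequalities and no negations, a restriction of the same shape was proved by Morse theory in \cite{BR20}. Lemma~\ref{dual} is a form of the inversion formula for the Fourier--Sato transform \cite{KS90}. Similar dualities were used for quadrics by Agrachev \cite{Agr88} and, in algorithms, by Basu, Pasechnik and Roy \cite{BPR09}. Convolution of sheaves along one extra real variable is a device of Tamarkin \cite{Tam18}.

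\end{document}
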